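# Multi-layer periodic graphs whose Fermi surface is reducible for all couplings: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Li and Shipman found two types of multi-layer quantum graphs whose Fermi surface is reducible for arbitrary connectors. We replace their sufficient conditions by a necessary and sufficient one, valid for arbitrary layers coupled at arbitrary vertices. We also find the exact generic number of irreducible components. For discrete operators, we classify the connected periodic graphs of dimension at least two whose Fermi variety is reducible for generic potentials. In particular, on every such graph a generic potential whose period lattice has index at least 3 gives an irreducible Fermi variety at all but finitely many energies. The bound 3 is sharp.

## 1. Previous results and what is new

The Fermi surface of a periodic graph operator at energy $\lambda$ is the zero set in $(\mathbb C^*)^d$ of its dispersion function $D(z,\lambda)$. Its reducibility is needed for a local defect to create an embedded eigenfunction of unbounded support [KV].

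**Reducibility.** Following Shipman [Sh1, Sh2], Fisher, Li and Shipman [FLS] proved that $D$ is a polynomial in one Laurent polynomial $\zeta(z,\lambda)$, and therefore factors, in two situations.

* *Type 1.* Each layer meets a finite connector graph in one vertex per period. The dispersion functions of each layer, with and without a Dirichlet condition at that vertex, are polynomials in $\zeta$.
* *Type 2.* The layers share one bipartite graph with two vertices per period, and corresponding edges are Dirichlet isospectral. Vertices of equal colour are joined by finite connectors.

They combined these types to treat stacked graphene. In the opposite direction they gave two computer-checked irreducible examples. See [SS] for a survey and [MSVW] for the application to defect states. I know of no converse or general criterion in the literature.

**Irreducibility.** Fermi irreducibility is known for $\mathbb Z^d$ [Liu], for planar graphs with two vertices per period and positive weights [LS], and for further particular families [FLM, FLG].

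The results for all graphs concern the *Bloch* variety, where $\lambda$ is a variable. Faust and Liu [FL] proved that it is irreducible for generic weights and potentials exactly when the graph is nontrivial and has connected quotient. D. Li [Li] showed that, for fixed weights and connected quotient, it is reducible for all potentials only when the Floquet matrix is $\phi(z)I$ plus a constant matrix, for a suitable fundamental domain. These results do not decide the Fermi problem: bilayer graphene generically has an irreducible Bloch variety and reducible Fermi surfaces.

**New results.**

1. We give a finite, necessary and sufficient test for reducibility under generic couplings, with a normal form and the exact number of irreducible components (Theorems 1–3).
2. We find the sharp hypotheses for type 1, type 2 and graphene stacks, and reducible families of neither type (Section 6).
3. We solve the Fermi versions of the problems of [FL] and [Li] for connected graphs with $d\ge2$. We deduce generic irreducibility for all planar graphs and all supercells of index at least 3 (Theorem 4).

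Our irreducibility statements are generic. Special couplings, such as symmetric ones, can still give reducible surfaces. On their particular graphs, earlier results that hold for every potential are stronger.

## 2. Statements

Let $k$ be either $\mathbb C$ (one fixed energy) or the field $\mathcal M$ of meromorphic functions of $\lambda$ (all energies at once). Put
$$R=k[z_1^{\pm1},\dots,z_d^{\pm1}],\qquad K=k(z),\qquad \tilde f(z)=f(z^{-1}).$$
For $k=\mathbb C$, let $f^*$ be $\tilde f$ with conjugated coefficients.

Irreducible factors of dispersion functions are counted over the algebraic closure $\bar k$, ignoring monomials. *Generic* means outside the zero set of a nonzero polynomial. An element $\zeta\in K\setminus k$ is *primitive* if $k(\zeta)$ is algebraically closed in $K$.

### Stackings

A *stacking* consists of:

* a square matrix $M$ over $R$, describing the uncoupled layers;
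* a nonempty set $S$ of its indices, the *ports*, with complement $U$;
* a simple graph $\Sigma$ on $S$, whose connected components are the *colours*.

We require $\Delta=\det M_{UU}\ne0$, where $\Delta=1$ if $U=\emptyset$. Put
$$W=M_{SS}-M_{SU}M_{UU}^{-1}M_{US}.$$
We also require that $W_{uv}\neq0$ if and only if $W_{vu}\ne0$.

A *coupling* is a symmetric $S\times S$ matrix $B$ over $k$ whose off-diagonal entries vanish outside the edges of $\Sigma$. The coupled dispersion function is
$$D_B=\det\big(M+(B\oplus0)\big)=\Delta\det(W+B).$$
Treat the free entries of $B$ as indeterminates. By Gauss's lemma we can write $D_B=F\,G_B$, where $F\in R$, $G\in k[z][B]$, and the coefficients of $G$ have no common factor in $k[z]$. The factor $F$ does not depend on the coupling. It divides $\Delta$ in $R$, because $\prod_vB_{vv}$ has coefficient 1 in $\det(W+B)$. So $F$ is a monomial whenever $\Delta$ is independent of $z$.

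The *colour graph* has the colours as vertices. For each nonzero entry $W_{uv}$ it has an arc, labelled $W_{uv}$, from the colour of $u$ to the colour of $v$. Loops are included. We assume that it is connected; otherwise $\det(W+B)$ is a product over its components.

A *cycle product* is the product of the labels along a closed walk in the colour graph. Let $E\subset K$ be the field generated over $k$ by the cycle products. The *rank* of the stacking is
$$r=\operatorname{trdeg}_kE .$$
The simple cycles already generate $E$, so $r$ is the rank of an explicit finite Jacobian matrix. It depends on $\Sigma$ only through the colours.

If $M=M_1\oplus\dots\oplus M_n$, then $W=W_1\oplus\dots\oplus W_n$. We call the layer $M_j$ *nontrivial* if some principal minor of $W_j$ depends on $z$.

**Theorem 1.**

(a) If $r=0$, then $G_B$ is independent of $z$.

(b) We have $r\le1$ if and only if
$$W=g^{-1}\,\Phi(\zeta)\,g,\tag{1}$$
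where $\zeta\in K\setminus k$, $\Phi$ is a matrix of rational functions of one variable $\xi$ over $k$, and $g$ is an invertible diagonal matrix over $K$ that is constant on each colour. One can take $\zeta$ primitive.

(c) Let $r=1$. Write the primitive $\zeta$ in (1) as $a/b$, with $a,b\in k[z]$ coprime. Let $m$ be the degree of the rational function $\xi\mapsto\det(\Phi(\xi)+B)$ for indeterminate $B$. Then $m\ge1$, and $G_B$ is a form of degree $m$ in $a,b$ with coefficients in $k[B]$. So for *every* $B$ it splits into $m$ factors linear in $a,b$. For generic $B$ these factors are distinct and irreducible.

If $m_j$ is the degree in $\zeta$ of $\det(W_j+\operatorname{diag}t)$ for indeterminate $t$, then $m\ge\sum_j m_j$.

(d) If $r\ge2$, then $G_B$ is irreducible for generic $B$.

*In particular, when at least two layers are nontrivial, $G_B$ is reducible for a Zariski-dense set of couplings if and only if $r=1$.*

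### Quantum graphs

Consider a periodic quantum graph with real edge potentials and real Robin parameters $\alpha_v$, for example a disjoint union of layers. Its spectral matrix $M$ is built as in [FLS]. An edge from $u$ to $v+\gamma$ with transfer matrix $\left(\begin{smallmatrix}c&s\\c'&s'\end{smallmatrix}\right)$ contributes
$$\frac1s\begin{pmatrix}-c&z^\gamma\\ z^{-\gamma}&-s'\end{pmatrix}$$
in rows and columns $u,v$. The four entries are added if $u=v$. Each vertex contributes $-\alpha_v$ on the diagonal.

Thus $M^T=\tilde M$. For any set of ports $\Delta\neq0$, since the operator with Dirichlet conditions at the ports is self-adjoint and has no Floquet modes with $|z_i|=1$ at nonreal $\lambda$. So the two requirements on a stacking hold over $k=\mathcal M$.

Now attach periodically, to the ports of each colour, a finite quantum graph (a *connector*). Robin parameters add. After eliminating the other vertices of the connectors, the dispersion function becomes $D_{B(\lambda)}$ times a nonzero meromorphic function of $\lambda$. Here $B(\lambda)$ is symmetric and block diagonal with respect to the colours.

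The *elementary connectors* have one edge of length 1 and constant potential $q_e\in\mathbb R$ for each edge $e$ of $\Sigma$, and a real Robin parameter at each port. For them $B(\lambda)$ is a coupling for $\Sigma$.

**Theorem 2.** Compute $r$ over $\mathcal M$.

(a) If $r=1$, then for arbitrary connectors the dispersion function is $\Delta$ times a rational function of one fixed $\zeta(z,\lambda)$, with coefficients meromorphic in $\lambda$.

(b) For almost every choice of elementary connectors, the following holds at all energies outside a discrete set. If $r=1$, then $G_{B(\lambda)}$ is a product of exactly $m$ distinct irreducible factors. If $r\ge2$, it is irreducible.

So the composite-variable mechanism of [FLS], with $\zeta$ allowed to be rational, is the only one that survives variation of the connectors.

### The polynomial case

Call a subset of $R$ *wide* if the exponents of its elements do not all lie on one line through $0$. Call a stacking *polynomial* if:

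* $W$ has entries in $R$;
* the set of cycle products is wide;
* it comes from a quantum graph over $\mathcal M$, or else $k=\mathbb C$ and $W_{vu}=W_{uv}^*$.

The first condition holds when cutting the graph at all ports leaves finite pieces.

**Theorem 3.** For a polynomial stacking of rank 1, the primitive $\zeta$ can be chosen in $R$. Then all cycle products and $\det(W+B)$ are polynomials in $\zeta$, and
$$m=\max_{J\subset S}\deg_\zeta\det W_{JJ}=\sum_jm_j .$$

### Discrete operators

Let $\Gamma$ be a connected, locally finite simple graph with a free $\mathbb Z^d$-action with finitely many orbits, where $d\ge2$. Let $A(z)$ be the Floquet matrix of a periodic Hermitian adjacency operator with nonzero edge weights. Put $D=\det(A(z)+V-\lambda)$, with $V$ diagonal.

This is the stacking with $W=A$, no edges in $\Sigma$, and $B=V-\lambda$. A property holds *typically* if, for generic $V$, it holds for all but finitely many $\lambda$.

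**Theorem 4.**

(a) If all cycle products of $A(z)$ are polynomials in one Laurent polynomial, then $D$ is typically a product of exactly $m$ distinct irreducible factors, with $m$ as in Theorem 3. Otherwise $D$ is typically irreducible.

(b) Let $L\subset\mathbb Z^d$ have finite index at least 3, and regard $\Gamma$ as $L$-periodic. Then the dispersion function for $L$-periodic potentials is typically irreducible. This can fail for index 2.

(c) Suppose $d=2$ and $\Gamma$ is drawn in the plane without crossings, with $\mathbb Z^2$ acting by lattice translations. Then $D$ is typically irreducible.

(d) For every $\Gamma$ as above and generic real weights, $D$ is typically irreducible.

## 3. Algebraic tools

We use four known facts, all in characteristic zero.

**(F1)** (Lüroth–Gordan; [Sch, Ch. 1].) For any field $\kappa$, a field between $\kappa$ and $\kappa(z)$ of transcendence degree 1 has the form $\kappa(\zeta)$. Applying this to its algebraic closure in $\kappa(z)$ shows that it lies in $\kappa(\zeta)$ for a primitive $\zeta$.

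**(F2)** If $\zeta=a/b$ is primitive and $a,b\in\kappa[z]$ are coprime, then $a-\xi b$ is irreducible over $\overline{\kappa(\xi)}$. Indeed, the function field of this hypersurface is the regular extension $\kappa(z)/\kappa(\zeta)$; see [FJ, §10.2].

**(F3)** (Bertini–Noether; [FJ, Prop. 9.4.3].) Let $\mathcal O$ be a domain and let $f\in\mathcal O[z]$ be absolutely irreducible. There is $0\ne\theta\in\mathcal O$ such that $f$ stays absolutely irreducible under every homomorphism from $\mathcal O$ to a field that does not kill $\theta$.

**(F4)** (Lin–Sturmfels; [LSt, §2].) For a matrix $X$ of indeterminates, every product $X_{i_1i_2}X_{i_2i_3}\cdots X_{i_li_1}$ is integral over the $\mathbb C$-algebra generated by the principal minors of $X$.

We also use the following observation.

**(C)** If $a,b$ are coprime polynomials and the binary forms $p_i(x,y)$ have no common projective zero, then the $p_i(a,b)$ have no common factor. This is because the ideal generated by the $p_i$ contains powers of both $x$ and $y$.

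The first lemma is standard; compare [Li, §5].

**Lemma 5.** Let $Y$ be an $S\times S$ matrix over a polynomial ring $\mathcal O$ over a field. Suppose the pairs $u\ne v$ with $Y_{uv}Y_{vu}\ne0$ form a connected graph on $S$. Then $f=\det(Y+\operatorname{diag}t)$ is irreducible in $\mathcal O[t]$.

*Proof.* Let $f=f_1f_2$. Each $t_v$ occurs in exactly one factor. A factor containing no $t_v$ divides the coefficient 1 of $\prod t_v$, so it is a unit.

Otherwise there are adjacent $u,v$ with $t_u$ in $f_1$ and $t_v$ in $f_2$. The coefficient of $\prod_{x\ne u,v}t_x$ in $f$ is
$$(t_u+Y_{uu})(t_v+Y_{vv})-Y_{uv}Y_{vu}.$$
It must be a polynomial in $t_u$ times a polynomial in $t_v$. This forces $Y_{uv}Y_{vu}=0$, a contradiction. ∎

The classical Bertini–Krull theorem [Sch, Thm. 37] treats families of total degree one in the parameters. We need a version for families of degree at most one in each parameter separately.

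**Lemma 6.** Let $\kappa$ be algebraically closed of characteristic zero. Let $G\in\kappa[z,t_1,\dots,t_p]$ be irreducible and of degree at most 1 in each $t_i$. Suppose $G$ has $m\ge2$ irreducible factors in $\Omega[z]$, where $\Omega=\overline{\kappa(t)}$. Then
$$G=\sum_{l=0}^m c_l(t)\,a^lb^{m-l}$$
for some $a,b\in\kappa[z]$ and $c_l\in\kappa[t]$.

*Proof.* Since $G$ is irreducible in $\kappa(t)[z]$ and the characteristic is zero, its factors $f_1,\dots,f_m$ over $\Omega$ are pairwise nonproportional. Let $\mathcal V$ be their $\Omega$-span. Let $\kappa_i\subset\Omega$ be the algebraic closure of $\kappa(t_j:j\neq i)$.

*Claim: $\mathcal V$ has a basis in $\kappa_i[z]$, and $\dim\mathcal V=2$ if $t_i$ occurs in $G$.*

If $t_i$ does not occur, the factorization already takes place over $\kappa_i$.

Otherwise write $G=G_0+t_iG_1$. Since $G$ is irreducible, $G_0$ and $G_1$ are coprime, and they remain coprime in $\kappa_i[z]$. They are not both constant in $z$, so $G_0/G_1\notin\kappa_i$. By (F1),
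$$G_0/G_1=p_0(a,b)/p_1(a,b),$$
where $a,b\in\kappa_i[z]$ are coprime, $a/b$ is primitive over $\kappa_i$, and $p_0,p_1$ are coprime binary forms of equal degree over $\kappa_i$. By (C) both fractions are reduced. After scaling, $G=(p_0+t_ip_1)(a,b)$.

The form $p_0+t_ip_1$ has no zero in $\mathbb P^1(\kappa_i)$, since that would be a common zero of $p_0$ and $p_1$. Hence $G$ is a scalar multiple of $\prod_j(a-\rho_jb)$, with every $\rho_j\in\Omega$ transcendental over $\kappa_i$. By (F2) these factors are irreducible, so they are the $f_j$ up to scalars. Therefore $\mathcal V=\Omega a+\Omega b$, which proves the claim.

Some $t_i$ occurs in $G$, since otherwise $G$ would remain irreducible over $\Omega$. So $\dim\mathcal V=2$.

Order the monomials in $z$ and take the reduced echelon basis of $\mathcal V$. This basis is unique, so by the claim its coefficients lie in every $\kappa_i$. An element of $\bigcap_i\kappa_i$ is killed by every derivation $\partial/\partial t_i$ of $\Omega$. Differentiating its monic minimal polynomial over $\kappa(t)$ shows that this polynomial has coefficients in $\kappa$. Hence $\bigcap_i\kappa_i=\kappa$.

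Thus $\mathcal V$ has a basis $a,b\in\kappa[z]$, and $G=\sum c_la^lb^{m-l}$ with $c_l\in\Omega$. The polynomials $a^lb^{m-l}$ are linearly independent and have coefficients in $\kappa$. So each $c_l$ is a $\kappa$-linear combination of the coefficients of $G$ in $z$, and $c_l\in\kappa[t]$. ∎

**Lemma 7.** For any stacking:

(i) There is an invertible diagonal matrix $g$, constant on each colour, such that $gWg^{-1}$ has entries in $E$.

(ii) The coefficients of $\det(W+B)\in K[B]$ generate over $k$ a field $E_0\subset E$, and $E$ is algebraic over $E_0$.

*Proof.* (i) Fix a root colour and a path from it to each colour. For a port $v$, let $g_v$ be the product of the labels along the path to its colour. Let $g_v'$ be the product along the reversed path. For $W_{uv}\neq0$,
$$g_uW_{uv}g_v^{-1}=\frac{g_uW_{uv}g_v'}{g_vg_v'}$$
is a quotient of cycle products, with an empty product read as 1.

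(ii) Since $g$ commutes with $B$, we have $\det(W+B)=\det(gWg^{-1}+B)$. So $E_0\subset E$.

Let $E_1$ be the algebraic closure of $E_0$ in $K$. Let $Y$ be $W$ plus the off-diagonal part of $B$, whose entries are indeterminates $y_e$ indexed by the edges of $\Sigma$. The principal minors of $Y$ lie in $E_0[y]$.

Let $\pi\in K[y]$ be the product of the entries of $Y$ along a closed walk in $S$. By (F4), $\pi$ takes values in $E_1$ at all complex values of $y$. By interpolation, its coefficients lie in $E_1$.

For an edge $e=uv$ of $\Sigma$, take $\pi=(y_e+W_{uv})(y_e+W_{vu})$. This shows that $W_{uv},W_{vu}\in E_1$.

Now let $W_{u_1v_1}\cdots W_{u_lv_l}$ be a cycle product. Join each $v_i$ to $u_{i+1}$, cyclically, by a path in $\Sigma$. This gives a closed walk in $S$. The top-degree coefficient of its $\pi$ is the product of those $W_{u_iv_i}$ for which $u_iv_i$ is not an edge of $\Sigma$. This product lies in $E_1$, and so do the remaining factors. Hence $E\subset E_1$. ∎

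## 4. Proofs of Theorems 1 and 2

**Theorem 1(a), (b).** If $r=0$, then $E=k$, and Lemma 7(ii) gives (a). If $r\le1$, then (F1) and Lemma 7(i) give (1) with $\zeta$ primitive. Conversely, if (1) holds, the entries of $g$ cancel in every cycle product, so $E\subset k(\zeta)$.

**Theorem 1(c).** Write
$$\det(\Phi(\xi)+B)=P(\xi;B)/Q(\xi),$$
where $Q\in k[\xi]$ is the least common denominator of the coefficients. One coefficient on the left is 1. So $Q$ is itself a coefficient of $P$, and the coefficients of $P$ have no common factor in $k[\xi]$. Hence $P$ has no root in $\bar k$, and $m=\deg_\xi P$. Lemma 7(ii) gives $m\geq1$.

By (C), the coefficients of $b^mP(a/b;B)$ have no common factor in $k[z]$. Therefore, up to a constant,
$$G_B=b^mP(a/b;B).\tag{2}$$

By Lemma 5, applied to the matrix $Y$ above, $\det(W+B)$ is irreducible in $K[B]$. So it is irreducible in $k(\zeta)[B]$. By Gauss's lemma $P$ is irreducible in $k[\xi,B]$, hence in $k(B)[\xi]$. Its discriminant in $\xi$ is therefore nonzero.

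Let $\mathcal O\subset k$ be a finitely generated $\mathbb C$-algebra containing the coefficients of $a$, $b$ and $P$. By (F2) and (F3) there is $0\neq\theta\in\mathcal O[\xi]$ such that $a-\xi b$ stays absolutely irreducible under every specialization with $\theta\ne0$. Multiply $\theta$ by two nonzero coefficients of $a-\xi b$, and by a nonzero $2\times2$ minor of the coefficient vectors of $a$ and $b$. Then $\theta\neq0$ also ensures that $a-\xi b$ is not a monomial and that $a,b$ stay linearly independent.

Let $\Theta\in\mathcal O[B]$ be the product of the leading coefficient of $P$, its discriminant, and $\operatorname{Res}_\xi(P,\theta)$. The resultant is nonzero because $P$ has no root in $\bar k$, so $\Theta\ne0$. Wherever $\Theta$ does not vanish, $P$ has $m$ distinct roots $\rho_j$ and $\theta(\rho_j)\ne0$. By (2), $G_B$ is then a constant times the product of the $m$ distinct irreducible factors $a-\rho_jb$.

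Finally, write $\det(W_j+\operatorname{diag}t)=P_j(\zeta;t)/Q_j(\zeta)$ in the same way. Then
$$P(\xi;\operatorname{diag}t)/Q=\prod P_j\Big/\prod Q_j .$$
The right side is reduced over $k(t)$, because no $P_j$ has a root in $\bar k$. Hence $m\ge\sum m_j$.

**Theorem 1(d).** Choose linear coordinates on the couplings by
$$B=\sum_{v\in S}t_v\,e_ve_v^T+\sum_{uv\in\Sigma}t_{uv}(e_u+e_v)(e_u+e_v)^T .$$
Each summand has rank one, so $G$ has degree at most 1 in each coordinate. By Lemma 5 over $\bar k(z)$ and Gauss's lemma, $G$ is irreducible in $\bar k[z,t]$.

The coefficients of $\det(W+B)$ are ratios of coefficients of $G$ as a polynomial in $B$. By Lemma 7(ii) they generate a field of transcendence degree $r\geq2$. In particular, $G$ involves at least two monomials in $z$. If $G$ were reducible over $\overline{k(t)}$, Lemma 6 would place all these ratios in a field $\bar k(a/b)$, which is impossible.

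So $G$ is absolutely irreducible as a polynomial in $z$. Apply (F3) over $\mathcal O[B]$, where $\mathcal O\subset k$ is a finitely generated $\mathbb C$-algebra containing the coefficients of $G$. Multiply the resulting element by two nonzero coefficients of $G$ in $z$. This gives $0\ne\Theta\in\mathcal O[B]$ such that $G_B$ is irreducible, and not a monomial, wherever $\Theta\neq0$.

The last assertion of Theorem 1 follows, since a nontrivial layer forces $r\ge1$ and has $m_j\ge1$ when $r=1$. ∎

**Theorem 2.** Part (a) follows from (1), because $g$ commutes with $B(\lambda)$.

For (b), take $\mathcal O$ and $\Theta$ from the proofs above. Outside a discrete set, evaluation at $\lambda$ is a homomorphism $\mathcal O\to\mathbb C$. The conclusion holds at every such $\lambda$ where $B(\lambda)$ is finite and $\Theta(B(\lambda),\lambda)\ne0$. It suffices to show that this meromorphic function of $\lambda$ is not identically zero, for almost all connectors.

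Fix a real $\lambda_0$ at which the coefficients of $\Theta$ are finite and not all zero. Consider the connectors with all $q_e>\lambda_0$. The entry of $B(\lambda_0)$ on the edge $e$ is
$$\sqrt{q_e-\lambda_0}\,\big/\sinh\sqrt{q_e-\lambda_0},$$
which takes every value in $(0,1)$. The Robin parameters adjust the diagonal freely. So $B(\lambda_0)$ fills an open set of real couplings.

Hence $\Theta(B(\lambda_0),\lambda_0)$ is a nonzero real-analytic function on this connected parameter region, and it vanishes only on a null set. Let $\lambda_0\to-\infty$ along a sequence of admissible values. ∎

## 5. Proof of Theorem 3

**Lemma 8.** Let $\mathcal C\subset R$ be wide, with $\operatorname{trdeg}_kk(\mathcal C)\le1$. Then there is a primitive $\zeta\in R$ with zero constant term such that
$$\mathcal C\subset R\cap k(\zeta)=k[\zeta].$$
If $k=\mathbb C$ and $\mathcal C^*=\mathcal C$, one can take $\zeta^*=\zeta$.

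*Proof.* By (F1), the algebraic closure of $k(\mathcal C)$ in $K$ is $k(\zeta)$, with $\zeta=a/b$ reduced. Let $\Pi\subset\mathbb P^1(\bar k)$ be the set of all poles of those $\phi\in k(\xi)$ with $\phi(\zeta)\in R$. It is nonempty, since $\mathcal C$ has a nonconstant element.

Write such a $\phi$ as a quotient $p_0/p_1$ of coprime forms. By (C), $p_1(a,b)$ is a monomial. So for each point of $\Pi$, the corresponding linear combination of $a$ and $b$ is a monomial.

If $\Pi$ had two points, then $\bar k(\zeta)=\bar k(z^\gamma)$ for some $\gamma$. Every element of $\mathcal C$ would be killed by the derivations $\sum\nu_iz_i\partial_i$ with $\nu\perp\gamma$. All its exponents would then lie on $\mathbb R\gamma$, contrary to wideness.

So $\Pi$ is a single point. It is Galois invariant, hence $k$-rational, and we move it to $\infty$ by a Möbius transformation of $\zeta$. Then $b$ is a monomial, $\zeta\in R$, and $R\cap k(\zeta)=k[\zeta]$. Subtract the constant term from $\zeta$.

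If $\mathcal C^*=\mathcal C$, then $*$ is an antilinear automorphism of $\mathbb C[\zeta]$. Hence $\zeta^*=\alpha\zeta$ with $|\alpha|=1$. Replace $\zeta$ by $\sqrt\alpha\,\zeta$. ∎

Apply the lemma to the cycle products. The coefficients of $\det(W+B)$ lie in $R\cap k(\zeta)=k[\zeta]$, which proves the first part of Theorem 3.

Put $m_0=\max_J\deg_\zeta\det W_{JJ}$. Principal minors of $W$ are products of principal minors of the layers, so $m_0=\sum m_j\le m$. It remains to prove $m\le m_0$.

First let $k=\mathbb C$, with $W$ Hermitian and $\zeta^*=\zeta$. In Lemma 7(i) we have $g_v'=g_v^*$. So $g_vg_v^*=\eta_v(\zeta)$ for a nonzero real polynomial $\eta_v$ that depends only on the colour of $v$. Let $\epsilon_v$ be the sign of its leading coefficient, and let $\epsilon=\operatorname{diag}(\epsilon_v)$. Write $\epsilon^I$ and $\eta^I$ for products over $I\subset S$.

By the Cauchy–Binet formula,
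$$\det(W+i\epsilon)\det(W-i\epsilon)=\det\big(1+(\epsilon W)^2\big)=\sum_{|I|=|J|}\epsilon^I\epsilon^J\det W_{IJ}\,(\det W_{IJ})^*.$$
Substituting (1) turns this into an identity of rational functions of $\zeta$. For large real $\xi$ it reads
$$\det(\Phi(\xi)+i\epsilon)\det(\Phi(\xi)-i\epsilon)=\sum_{|I|=|J|}\frac{\epsilon^J\eta^J(\xi)}{\epsilon^I\eta^I(\xi)}\,\big|\det\Phi_{IJ}(\xi)\big|^2 .$$
As $\xi\to+\infty$, the left side is $O(\xi^{2m_0})$ and every term on the right is nonnegative.

Call $(I,J)$ *balanced* if $I$ and $J$ contain equally many ports of each colour. For a balanced pair the fraction equals 1, so $\det\Phi_{IJ}=O(\xi^{m_0})$. Now
$$\det(\Phi+B)=\sum_{|I|=|J|}\pm\det\Phi_{IJ}\,\det B_{S\setminus I,\,S\setminus J}.$$
Only balanced pairs contribute, because $B$ is block diagonal by colour. Hence $m\le m_0$.

For a quantum graph over $\mathcal M$, specialize to a real $\lambda$ at which no nonzero coefficient of $W$, $\zeta$, $P$ or a simple cycle product has a zero or a pole. This gives a Hermitian polynomial stacking of rank 1. The function $\zeta(\cdot,\lambda)$ is a polynomial of some degree $e\ge1$ in its primitive variable. The case just proved gives $em=em_0$. ∎

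## 6. The sharp forms of types 1 and 2

In this section the layers are quantum graphs and $k=\mathcal M$. In each corollary, if the stated condition fails then $r\ge2$, and Theorem 2 gives generic irreducibility.

**Corollary 9 (one port per layer).** Let each layer have one port, all of one colour. Let $d_j$ and $d_j^0$ be the dispersion functions of layer $j$ without and with a Dirichlet condition at the port. Suppose each $d_j/d_j^0$ depends on $z$. Then $r=1$ if and only if
$$d_j/d_j^0=\phi_j(\zeta)$$
for rational functions $\phi_j$ and one $\zeta\in K$. For primitive $\zeta$ we have $m=\sum\deg\phi_j$.

*Proof.* Here $W=\operatorname{diag}(d_j/d_j^0)$, so the criterion is Theorem 1(b). Clearing denominators row by row gives $m\le\sum\deg\phi_j$. Theorem 1(c) gives the reverse inequality. ∎

Thus only the ratios $d_j/d_j^0$ matter. Neither $d_j$ nor $d_j^0$ has to be a function of $\zeta$, and the layers need not be separable in the sense of [FLS].

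**Corollary 10 (bipartite layers).** Let layer $j$ be bipartite with one red and one green vertex per period, and with off-diagonal entries $w_j,\tilde w_j$. The underlying graphs may differ. Suppose each $w_j$ has a Newton polytope of dimension at least 2, and take red and green as the colours. Then $r=1$ if and only if
$$w_j=p_j(\zeta)\,w,\qquad w\tilde w=p_0(\zeta),\qquad\tilde\zeta=\pm\zeta$$
for some $w,\zeta\in R$ and polynomials $p_0,\dots,p_n$. For primitive $\zeta$ we have $m=\sum_{j=1}^n(2\deg p_j+\deg p_0)$.

*Proof.* The field $E$ is generated by the $w_j\tilde w_l$, so the condition is sufficient.

If $r=1$, take $\zeta$ from Lemma 8. The map $f\mapsto\tilde f$ is an involution of $k[\zeta]$, so $\tilde\zeta=\pm\zeta$. Since
$$w_j/w_1=w_j\tilde w_1/(w_1\tilde w_1)\in k(\zeta),$$
we can write $w_j=p_j(\zeta)w$ with $\gcd(p_1,\dots,p_n)=1$ and $w\in K$. Bézout's identity gives $w\in R$, and then $w\tilde w\in R\cap k(\zeta)=k[\zeta]$. Theorem 3 gives $m$. ∎

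Type 2 of [FLS] is the case $p_1=\dots=p_n=1$.

Let $\mathcal N(f)$ denote the Newton polytope of $f$. Comparing maxima of linear functionals shows that, for a polynomial $p$ of degree $e\ge1$,
$$\operatorname{conv}\big(\mathcal N(p(\zeta))\cup\{0\}\big)=e\operatorname{conv}\big(\mathcal N(\zeta)\cup\{0\}\big).\tag{3}$$

**Corollary 11 (graphene).** Take $n$ graphene sheets. Let both vertices $x_j,y_j$ of each sheet be ports, coloured in any way that makes the colour graph connected. Thus
$$W_{x_jy_j}=z^{\gamma_j}w_j,\qquad w_j=\frac1{s_{j0}}+\frac{z_1}{s_{j1}}+\frac{z_2}{s_{j2}},$$
where $\gamma_j\in\mathbb Z^2$ records the cells in which the ports are chosen. Then $r=1$ if and only if:

1. the ratio $s_{j0}:s_{j1}:s_{j2}$ is independent of $j$; and
2. there is a map $h:S\to\mathbb Z\times\mathbb Z^2$, constant on colours, with $h(y_j)-h(x_j)=(1,\gamma_j)$ for all $j$.

In that case $m=n$.

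*Proof.* Let $r=1$. Each $w_j\tilde w_j$ is a polynomial in $\zeta$. Its Newton polygon is a hexagon whose vertices are primitive lattice vectors, so by (3) this polynomial has degree 1. The nonconstant coefficients $1/(s_{ji}s_{ji'})$ of $w_j\tilde w_j$ are therefore proportional for different $j$. This gives condition 1. It also gives $k(\zeta)=k(w_1\tilde w_1)$ and $m_j=1$, so $m=n$.

Under condition 1, a cycle product is a constant times $z^\gamma w_1^p\tilde w_1^{\,q}$, where $(p-q,\gamma)$ is the signed sum of the vectors $(1,\gamma_j)$ along the walk. When $r=1$ this product lies in $k(w_1\tilde w_1)$, so it is invariant under $z\mapsto z^{-1}$. Since $w_1$ and $\tilde w_1$ are non-associate primes of $R$, we get $p=q$ and $\gamma=0$. The vanishing of all these sums is equivalent to condition 2.

Conversely, under conditions 1 and 2 every cycle product is a constant times a power of $w_1\tilde w_1$. ∎

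Isospectrality is therefore unnecessary. Condition 1 holds, for example, if each sheet carries a single potential, chosen arbitrarily from sheet to sheet. The crossed bilayer that [FLS] examined by computer violates condition 2.

**Example (neither type).** Fix $w\in R$ and a height function $h:S\to\mathbb Z$ that is constant on colours. Suppose
$$W_{uv}\in k[w\tilde w]\,w^{h(v)-h(u)}\quad\text{whenever }h(v)\ge h(u).$$
A closed walk ascends as much as it descends, so all cycle products lie in $k[w\tilde w]$ and $r\le1$.

For $w=1+z_1+z_2$ and one edge potential per layer, this includes the triangular lattice (one height), graphene (two consecutive heights) and the dice lattice (three consecutive heights). Each has $m_j=1$. So any connected stack of $n$ such layers, with independent connectors at every height, generically has exactly $n$ components.

## 7. Proof of Theorem 4

The Newton polytope of a product is the sum of the Newton polytopes of its factors. So a path in $\Gamma$ from $u$ to $u+\gamma$ gives a cycle product whose Newton polytope contains $\gamma$. Since $\Gamma$ is connected and $d\ge2$, the cycle products are wide and the stacking is polynomial.

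If $\Theta(V)\ne0$, then $\Theta(V-\lambda)\ne0$ for all but finitely many $\lambda$. Hence statements for generic $B$ hold typically.

**(a)** This follows from Theorems 1 and 3.

**(b)** For a coset $\delta\in\mathbb Z^d/L$, let $A^\delta_{uv}$ be the sum of the terms of $A_{uv}(z)$ with exponents in $\delta$. After conjugation by a diagonal matrix of monomials, the Floquet matrix for $L$ has entry $A_{uv}^{\beta-\alpha}$ in position $((u,\alpha),(v,\beta))$. So its cycle products are the nonzero products
$$A^{\delta_1}_{u_0u_1}\cdots A^{\delta_l}_{u_{l-1}u_0}\tag{4}$$
with $\sum\delta_i=0$.

Suppose their rank is at most 1. Apply Lemma 8 to them in the original ring $R$. We obtain a primitive $\zeta=\zeta^*$ with zero constant term.

Let $X$ be the group of characters of $\mathbb Z^d/L$, acting by $z\mapsto\chi z$. It fixes the cycle products, so it preserves $\mathbb C(\zeta)$ and $\mathbb C[\zeta]$. It also commutes with $*$ and preserves constant terms. Hence $\zeta(\chi z)$ is a real multiple of $\zeta(z)$, and the multiplier is $\pm1$ because $\chi$ has finite order. Since $|X|\ge3$, some $\chi\ne1$ fixes $\zeta$.

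Choose $\gamma$ with $\chi^\gamma\ne1$, and a path in $\Gamma$ from a vertex $u_0$ to $u_0+\gamma$. It gives a nonzero product $f$ of the form (4) with $\sum\delta_i=\gamma+L$. Thus $f(\chi z)=\chi^\gamma f(z)$.

But $f^{|X|}$ is a cycle product, so $f$ is algebraic over $\mathbb C(\zeta)$. By primitivity $f\in\mathbb C(\zeta)$, and so $\chi$ fixes $f$. This contradiction shows that $r\ge2$, and Theorem 1(d) applies.

For index 2, join two square lattices by vertical edges. Take $L=\{\gamma:\gamma_1+\gamma_2\text{ even}\}$ and $\zeta=z_1+z_1^{-1}+z_2+z_2^{-1}$. For every $L$-periodic potential and every energy there are constant $2\times2$ matrices $B_1,B_2$ with
$$D=\det\begin{pmatrix}B_1&\zeta I\\ \zeta I&B_2\end{pmatrix}=(\zeta^2-\mu_1)(\zeta^2-\mu_2),$$
where $\mu_1,\mu_2$ are the eigenvalues of $B_1B_2$. Both factors have exponents in $L$, so $D$ is reducible.

**(c)** We may assume $r=1$, and we must show $m=1$. Take $\zeta=\zeta^*$ from Lemma 8. Its Newton polygon is centrally symmetric and two-dimensional.

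Let $C$ be a simple cycle of indices whose product has degree $e\ge1$ in $\zeta$. By (3), each vertex of $e\mathcal N(\zeta)$ is an exponent of this product. So it is the homology class of a closed walk in $\Gamma/\mathbb Z^2$ that visits exactly the vertices of $C$, once each. The class is nonzero, so the walk is not one edge traversed back and forth. It is therefore a noncontractible simple closed curve on the torus. Such a curve has a primitive homology class, so $e=1$.

Suppose two vertex-disjoint cycles both had nonconstant products. Two nonparallel vertices of $\mathcal N(\zeta)$ would then give disjoint closed curves on the torus with nonzero intersection number, which is impossible.

Every term of every principal minor therefore has degree at most 1 in $\zeta$. By Theorem 3, $m=1$.

**(d)** Treat the weights $\omega_e$ and the diagonal entries $t_v=V_v-\lambda$ as indeterminates. By Lemma 5, $D$ is irreducible in $K[\omega,t]$. One of its coefficients is 1, so a suitable monomial multiple $G$ of $D$ is irreducible in $\mathbb C[z,\omega,t]$.

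After subtracting from each $t_v$ the weights of the non-loop edges of $\Gamma/\mathbb Z^d$ at $v$, an edge from $u$ to $v+\gamma$ with $u\neq v$ contributes the rank-one matrix
$$\omega_e(e_u+z^{-\gamma}e_v)(e_u+z^{\gamma}e_v)^T .$$
Loops and diagonal entries also contribute rank-one matrices. In these coordinates $G$ has degree at most 1 in each parameter.

If $G$ were reducible over $\overline{\mathbb C(\omega,t)}$, Lemma 6 would place all coefficients of $D$ in one field $\mathbb C(a/b)$. Let $C$ be a cycle of the multigraph $\Gamma/\mathbb Z^d$, with displacement $\gamma$. In the original coordinates, the coefficient of $\prod_{e\in C}\omega_e\prod_{v\notin C}t_v$ in $D$ is
$$\pm(z^\gamma+z^{-\gamma}),$$
with one term for each orientation of $C$. These displacements generate $\mathbb Z^d$ because $\Gamma$ is connected. Two of them are linearly independent, and the corresponding coefficients are algebraically independent. This is a contradiction.

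So $G$ is absolutely irreducible as a polynomial in $z$. It is not a monomial, and (F3) completes the proof. ∎
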